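# Annihilator varieties in exceptional type from two generic nilpotent elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the annihilator variety and the Gelfand–Kirillov dimension of every simple highest weight module $L(\lambda)$ of an exceptional Lie algebra. Its input is two generic nilpotent elements, defined by the signs of $\lambda$ on the positive integral coroots. No Kazhdan–Lusztig cell has to be computed. In types $G_2$ and $E_6$ one nilpotent element suffices. The formula extends Steinberg's description of the Robinson–Schensted shape to all exceptional Weyl groups.

## 1. Introduction

### 1.1 Previous results

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$ and root system $\Phi$. Let $L(\lambda)$ be the simple module of highest weight $\lambda-\rho$. Its annihilator variety is the closure of a nilpotent orbit $\mathcal O_\lambda$. Joseph [J3] expressed $\mathcal O_\lambda$ through the two-sided cell of an element $w_\lambda$ of the integral Weyl group.

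In classical types, this cell is read from $\lambda$ by the Robinson–Schensted algorithm [BV]. Bai–Ma–Wang [BMW] deduced the partition of $\mathcal O_\lambda$, and Bai–Jiang–Luan [BJL] gave a second proof.

In exceptional types, the best result I know is due to Bai–Gao–Wang–Xie [BGWX, Theorems 1.1 and 1.2]. They show that $\mathcal O_\lambda$ is the Sommers dual of a datum attached to the cell of $w_\lambda$. The cell itself remains an input. They note that exceptional factors have no analogue of the Robinson–Schensted algorithm [BGWX, §3.3], and they obtain the cell from PyCox. In type $E_8$ this rests on the computer determination of cells by Geck–Halls [GH].

We remove this input, for all weights, including singular and nonintegral ones. We use Steinberg's map from a Weyl group to nilpotent orbits [St1]. In type $A$ its fibres are the two-sided cells [St2]. In general they are not (see [DR, §2.1]), and the map gives only a lower bound for the annihilator variety [J2, BB]. We determine the discrepancy.

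### 1.2 Notation

Let $\mathfrak m$ be a complex reductive Lie algebra. "Orbit" means nilpotent orbit, and orbits are ordered by inclusion of closures. The *generic orbit* of a linear space of nilpotent elements is the orbit meeting it in a dense subset. We write:

- $E(\mathcal O)$ for the Springer representation of $\mathcal O$ with trivial local system, the regular orbit giving the trivial representation;
- $p(\mathcal O)$ for the smallest special orbit $\ge\mathcal O$;
- $d$ for Lusztig–Spaltenstein duality inside $\mathfrak m$, which reverses order and satisfies $d\circ p=d$ and $d^2=p$;
- $a(S)=\frac12(\#\text{roots}-\dim S)$ for a special orbit $S$.

Call $\mathfrak m$ *admissible* if each simple factor is exceptional or of type $A_n$, $B_2$, $B_3$, $B_4$, $C_3$, or $D_4,\dots,D_8$.

Tables 1 and 2 list *arrows* $S\to T$ from a *source* to a *target*. For simple admissible $\mathfrak m$, put
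$$
\mathcal O^\sharp=\begin{cases}T&\text{if there is an arrow }p(\mathcal O)\to T,\\ p(\mathcal O)&\text{otherwise.}\end{cases}
$$
For general admissible $\mathfrak m$, define $\sharp$ factor by factor. The last three columns of the tables are needed only for the proof.

**Table 1.** Exceptional types, in the notation of [C].

| Type | $S\to T$ | $a(S),a(T)$ | $E$; $E(T)$ | $d(S)$ |
|---|---|---|---|---|
| $F_4$ | $A_2\to F_4(a_3)$ | 9, 4 | $\phi''_{1,12}$; $\phi_{12,4}$ | $C_3$ |
| | $F_4(a_2)\to F_4(a_1)$ | 2, 1 | $\phi''_{2,4}$; $\phi_{4,1}$ | $A_1+\tilde A_1$ |
| $E_7$ | $A_3+A_2\to A_4$ | 14, 13 | $\phi_{84,15}$; $\phi_{420,13}$ | $D_5(a_1)+A_1$ |
| | $E_7(a_4)\to E_6(a_1)$ | 5, 4 | $\phi_{15,7}$; $\phi_{120,4}$ | $A_2+2A_1$ |
| $E_8$ | $A_3+A_2\to A_4$ | 31, 30 | $\phi_{972,32}$; $\phi_{2268,30}$ | $D_7(a_1)$ |
| | $D_4+A_2\to E_8(a_7)$ | 21, 16 | $\phi_{168,24}$; $\phi_{4480,16}$ | $A_6$ |
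| | $E_7(a_4)\to E_6(a_1)$ | 14, 13 | $\phi_{700,16}$; $\phi_{2800,13}$ | $D_5(a_1)+A_1$ |
| | $D_5+A_2\to D_7(a_2)$ | 13, 12 | $\phi_{840,14}$; $\phi_{4200,12}$ | $A_4+A_2$ |
| | $E_8(b_6)\to E_8(a_6)$ | 10, 8 | $\phi_{175,12}$; $\phi_{1400,8}$ | $D_4(a_1)+A_2$ |
| | $D_7(a_1)\to E_8(a_6)$ | 9, 8 | $\phi_{1050,10}$; $\phi_{1400,8}$ | $A_3+A_2$ |
| | $E_8(b_4)\to E_8(a_4)$ | 5, 4 | $\phi_{50,8}$; $\phi_{210,4}$ | $A_2+2A_1$ |

**Table 2.** Admissible classical types.

| Type | $S\to T$ | $a(S),a(T)$ | $E$ | $d(S)$ |
|---|---|---|---|---|
| $B_3$ | $[3^2,1]\to[5,1^2]$ | 2, 1 | $(\emptyset;3)$ | $[3,2^2]$ |
| $B_4$ | $[3^2,1^3]\to[5,1^4]$ | 5, 4 | $(\emptyset;31)$ | $[5,2^2]$ |
| | $[5,3,1]\to[7,1^2]$ | 2, 1 | $(\emptyset;4)$ | $[3,2^2,1^2]$ |
| $D_6$ | $[5,3^2,1]\to[5^2,1^2]$ | 5, 4 | $(\emptyset;33)$ | $[3^3,1^3]$ |
| $D_7$ | $[5,3^2,1^3]\to[5^2,1^4]$ | 9, 8 | $(\emptyset;331)$ | $[5,3^2,1^3]$ |
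| | $[7,3^2,1]\to[7,5,1^2]$ | 5, 4 | $(\emptyset;43)$ | $[3^3,1^5]$ |
| $D_8$ | $[5,3^2,1^5]\to[5^2,1^6]$ | 15, 14 | $(\emptyset;3311)$ | $[7,3^2,1^3]$ |
| | $[5,3^3,1^2]\to[5^2,2^2,1^2]$ | 12, 11 | $(\emptyset;332)$ | $[5^2,3,1^3]$ |
| | $[7,3^2,1^3]\to[7,5,1^4]$ | 9, 8 | $(\emptyset;431)$ | $[5,3^2,1^5]$ |
| | $[7,5,3,1]\to[7^2,1^2]$ | 6, 5 | $(\emptyset;44)$ | $[3^4,1^4]$ |
| | $[9,3^2,1]\to[9,5,1^2]$ | 5, 4 | $(\emptyset;53)$ | $[3^3,1^7]$ |

There are no arrows in types $A_n,B_2,C_3,D_4,D_5,G_2,E_6$.

### 1.3 New results

For $\lambda\in\mathfrak h^*$, let $\Phi_\lambda=\{\alpha\in\Phi:\langle\lambda,\alpha^\vee\rangle\in\mathbb Z\}$, with Weyl group $W_\lambda$. Let $M$ be the connected centralizer of $t=\exp(2\pi i\lambda)$ in the Langlands dual group $G^\vee$. Its Lie algebra $\mathfrak m$ has root system $\Phi_\lambda^\vee$. Put
$$
\mathfrak u_+=\bigoplus_{\substack{\alpha\in\Phi_\lambda^+\\ \langle\lambda,\alpha^\vee\rangle>0}}\mathfrak m_{\alpha^\vee},
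\qquad
\mathfrak u_-=\bigoplus_{\substack{\alpha\in\Phi_\lambda^+\\ \langle\lambda,\alpha^\vee\rangle\le0}}\mathfrak m_{\alpha^\vee}.
$$
Let $X$ and $Y$ be the generic $M$-orbits of $\mathfrak u_+$ and $\mathfrak u_-$, respectively.

The *Sommers dual* of an $M$-orbit $\mathcal O$ is the orbit of $\mathfrak g$ defined by truncated induction:
$$
E\big(d_{\rm Som}(M,\mathcal O)\big)=j_{W_\lambda}^{W(\mathfrak g)}E\big(d(\mathcal O)\big). \tag{1}
$$
It depends only on the $G^\vee$-orbit of $e\in\mathcal O$ and the class of $t$ in the component group of the centralizer of $e$. It is tabulated in [So].

**Theorem 1.** *Let $\mathfrak g$ be exceptional and let $\lambda\in\mathfrak h^*$ be arbitrary.*

*(a) The variety $\overline{X^\sharp}\cap\overline{d(Y)}$ is the closure of a single special orbit $Q$ of $\mathfrak m$, and*
$$
\mathcal O_\lambda=d_{\rm Som}(M,Q),
$$
$$
\operatorname{GKdim}L(\lambda)=|\Phi^+|-|\Phi_\lambda^+|+\tfrac12\dim\big(\overline{Y^\sharp}\cap\overline{d(X)}\big).
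$$

*(b) If no simple factor of $p(X)$ is a source, then $\mathcal O_\lambda=d_{\rm Som}(M,X)$. This holds for every $\lambda$ in types $G_2$ and $E_6$.*

*(c) If $\lambda$ is integral, form $X$ and $Y$ inside $\mathfrak g$, using $\mathfrak g_\alpha$ in place of $\mathfrak m_{\alpha^\vee}$. Then*
$$
V(\operatorname{Ann}L(\lambda))=\overline{Y^\sharp}\cap\overline{d(X)}.
$$

Finding $X$ and $Y$ is linear algebra. One gives the root vectors indeterminate coefficients and computes Jordan types; see [La] for the exceptional factors.

Theorem 1 follows from a statement about Weyl groups. Let $\mathfrak m$ be reductive, with Weyl group $W$, longest element $w_0$, and sum of positive root spaces $\mathfrak n$. For $w\in W$, define:

- $\sigma(w)$, the generic orbit of $\mathfrak n\cap w\mathfrak n$;
- $\kappa(w)$, the special orbit whose Springer representation is the special representation of the two-sided cell of $w$.

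Thus $a(\kappa(w))$ is Lusztig's $\mathbf a(w)$.

**Theorem 2.** *If $\mathfrak m$ is admissible, then for every $w\in W$,*
$$
\overline{\kappa(w)}=\overline{\sigma(w)^\sharp}\cap\overline{d(\sigma(ww_0))}.
$$
*In particular, $\sigma(w)$ and $\sigma(ww_0)$ together determine the two-sided cell of $w$.*

The last theorem says exactly when the correction is needed.

**Theorem 3.** *Let $\mathfrak m$ be simple of any type, and let $N=\#\{w:\kappa(w)\ne p\sigma(w)\}$. Then $N=0$ if and only if the type is $A_n,B_2,C_3,D_4,D_5,G_2$ or $E_6$. Moreover,*
$$
N(F_4)=5,\qquad N(E_7)=7281,\qquad 3{,}304{,}233\le N(E_8)\le 3{,}334{,}858 .
$$

So in types $F_4,E_7,E_8$, the formula of Theorem 1(b) fails on a nonempty part of each regular integral Weyl group orbit. That part contains fewer than $0.5\%$ of the weights.

## 2. Results quoted from the literature

**(R1) Joseph's formula** ([J3, Theorem 3.10], [J1]; see [BGWX, §4.2]). Write $\lambda=w_\lambda\mu$, where $\mu$ is antidominant and $w_\lambda\in W_\lambda$ has minimal length. Let $\pi$ be the special representation of the two-sided cell of $w_\lambda$ in $W_\lambda$. Then
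$$
E(\mathcal O_\lambda)=j_{W_\lambda}^{W(\mathfrak g)}\pi,\qquad
\operatorname{GKdim}L(\lambda)=\tfrac12\dim\mathcal O_\lambda=|\Phi^+|-\mathbf a(w_\lambda).
$$

The remaining facts concern any reductive $\mathfrak m$. For $E\in\operatorname{Irr}W$, let $s(E)$ be the orbit attached to $E$ by the Springer correspondence. Let $f(E)$ be the special orbit of the family containing $E$.

**(R2) The lower bound** [J2, BB]. We have $\sigma(w)\le\kappa(w)$, and hence $p\sigma(w)\le\kappa(w)$.

Indeed, the $\mathcal D$-module of the $\mathfrak m$-module $L(-w\rho)$ has the conormal bundle of the Schubert cell of $w$ in its characteristic variety. By [BB], the moment map sends the characteristic variety onto the associated variety. So the associated variety contains $\mathfrak n\cap w\mathfrak n$. It lies in the annihilator variety, which is $\overline{\kappa(w)}$ by (R1).

**(R3) Duality** [L1, 5.14]. Multiplication by $w_0$ on cells corresponds to tensoring families with the sign character. That is, $\kappa(ww_0)=d(\kappa(w))$.

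**(R4) Sizes of fibres.** For an orbit $\mathcal O$ and a special orbit $S$,
$$
|\sigma^{-1}(\mathcal O)|=\sum_{s(E)=\mathcal O}(\dim E)^2,\qquad
|\kappa^{-1}(S)|=\sum_{f(E)=S}(\dim E)^2 .
$$
For the first formula, Steinberg identifies $\sigma^{-1}(\mathcal O)$ with the orbits of the component group on pairs of components of the Springer fibre ([St1], [DR, §2.1]). Their number is the sum of the squared multiplicities in the permutation representation on components. These multiplicities are the dimensions of the Springer representations. The second formula is the decomposition of a two-sided cell module [L1, 5.25].

**(R5) Trivial local systems** [L2, Theorem 0.2]. We have $f(E(\mathcal O))=p(\mathcal O)$.

We also use the descriptions of families, the Springer correspondence, closure order and duality in [C, §§13.2–13.4].

## 3. The origin of the tables

Call $E\in\operatorname{Irr}W$ *displaced* if $f(E)\ne p(s(E))$. By (R5), this means that $E$ and $E(s(E))$ lie in different families.

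**Lemma 4.** *Let $\mathfrak m$ be simple and admissible. The displaced representations are exactly the representations $E$ in Tables 1 and 2. The arrow in the row of $E$ is $p(s(E))\to f(E)$.*

*Proof.* Only representations with nontrivial local system can be displaced. There are none in type $A$.

In types $G_2,F_4,E_6,E_7,E_8$ there are respectively $1,9,4,15,42$ such representations, listed in [C, §13.3]. Compare them with the families in [C, §13.2]. Each lies in the family of $E(s(E))$, except for the eleven in Table 1. Each of these eleven has support $S$ and lies in the family of the listed $E(T)$.

For classical types, let $E$ have bipartition $(\alpha;\beta)$. Index the parts increasingly. Pad with zeros so that $\beta$ has $m$ parts, and $\alpha$ has $m+1$ parts in types $B,C$ and $m$ parts in type $D$. The split representations in type $D$ have trivial local system and can be ignored.

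The family of $E$ is determined by the multiset of numbers $\alpha_i+i-1$ and $\beta_i+i-1$. The Springer symbol of $E$ has rows
$$
A_i=\alpha_i+2i-2,\qquad
B_i=\begin{cases}\beta_i+2i-2&\text{in types }B,D,\\ \beta_i+2i-1&\text{in type }C.\end{cases}
$$
Rearranging its entries so that $A_1\le B_1\le A_2\le\cdots$ gives the symbol of $E(s(E))$.

Define column $i$ to be $\{A_i,B_i\}$ in types $B,D$, and $\{B_{i-1},A_i\}$ in type $C$, omitting undefined entries. The family multiset is obtained by subtracting $i-1$ from column $i$. Suppose every entry of each column is at most every entry of the next. Then the rearrangement takes place within columns, and $E$ is not displaced. We examine when this condition fails.

- **Type $C_3$.** Failure requires $\alpha_i\ge\beta_i+2$ for some $i\le m$, or $\beta_{i-1}\ge\alpha_{i+1}+4$. Either forces rank at least $4$.
- **Type $B_n$, $n\le4$.** One possibility is $\alpha_i\ge\beta_{i+1}+3$ with $i\le m-1$, which forces $n\ge9$. The other is $\beta_i\ge\alpha_{i+1}+3$, which forces $i=m$ and $\alpha=\emptyset$. So $\beta$ is $3$, $31$ or $4$.
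- **Type $D_n$, $n\le8$.** After exchanging $\alpha$ and $\beta$ if necessary, $\beta_i\ge\alpha_{i+1}+3$ for some $i\le m-1$. This forces $i=m-1$ and $n\ge3\alpha_m+6$, so $\alpha=\emptyset$. So $\beta$ is $33$, $331$, $43$, $3311$, $332$, $431$, $44$ or $53$.

These are the eleven representations of Table 2. To find their orbits, write an orthogonal partition as $\nu_1\le\nu_2\le\cdots$. An odd part $\nu_j$ contributes the entry $(\nu_j-1)/2+j-1$ to the Springer symbol. The even parts are grouped in consecutive equal pairs, and the pair $\nu_j=\nu_{j+1}$ contributes $\nu_j/2+j-1$ twice.

For example, $E=(\emptyset;332)$ has Springer symbol $(0,2,4;\,2,5,7)$. Hence $s(E)=[5,3^2,2^2,1]$ and $p(s(E))=[5,3^3,1^2]$. Its family multiset is $\{0,1,2,2,4,5\}$. The special member of this family has Springer symbol $(0,3,6;\,1,3,7)$, so $f(E)=[5^2,2^2,1^2]$.

The same substitution gives the other ten rows, in which $s(E)$ is already special. ∎

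For each target $T$, the *block* of $T$ is the set of special orbits lying between $T$ and some source of an arrow to $T$, endpoints included.

**Lemma 5.** *Let $\mathfrak m$ be simple and admissible.*

1. *Every arrow has $S<T$. Every block has two elements, except for the chain $E_8(b_6)<D_7(a_1)<E_8(a_6)$. The sources are exactly the non-maximal elements of blocks.*
2. *Number the blocks $[S_1,T_1],\dots,[S_r,T_r]$ in the order of the tables. Then $S_i\not\le T_j$ whenever $j<i$. In particular, the blocks are disjoint.*
3. *If $S$ is a source and $d(S)$ is a non-minimal element of a block, then $\mathfrak m$ has type $E_8$ and $S=A_3+A_2$.*

*Proof.* (1) The inequalities are read from the dominance order and the closure diagrams. If $a(S)-a(T)=1$, no orbit lies strictly between $S$ and $T$. Three arrows remain.

- In $F_4$, no special orbit has $4<a<9$.
- In $E_8$, the only special orbit with $16<a<21$ is $D_5$, and $D_5\not\le E_8(a_7)$.
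- In $E_8$, the only special orbit with $a=9$ is $D_7(a_1)$, which gives the stated chain.

(2) For $j<i$, the tables give $a(S_i)\le a(T_j)$ and $S_i\ne T_j$. So $\dim S_i\ge\dim T_j$, and $S_i\not\le T_j$.

(3) Compare the last column of each table with its second column. ∎

## 4. Proof of Theorem 2

All the operations involved act factor by factor, so we may assume that $\mathfrak m$ is simple.

The formulas (R4) concern only the sizes of the fibres of $\sigma$ and $\kappa$. Combined with the inequality (R2), they constrain each individual element.

**Lemma 6.** *Let $D$ be a downward closed set of special orbits that contains the target of every arrow whose source it contains. If $p\sigma(w)\in D$, then $\kappa(w)\in D$.*

*Proof.* By (R2),
$$
\kappa^{-1}(D)\subseteq(p\sigma)^{-1}(D).
$$
Arrows go upward, so $D$ contains the source of an arrow if and only if it contains its target. By Lemma 4, $p(s(E))\in D$ if and only if $f(E)\in D$, for every $E\in\operatorname{Irr}W$. By (R4), the two sets in the display have the same cardinality. Hence they are equal. ∎

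**Proposition 7.** *If $\kappa(w)\ne p\sigma(w)$, then $p\sigma(w)<\kappa(w)$ and both lie in the same block. Consequently, for every $w$,*
$$
p\sigma(w)\le\kappa(w)\le\sigma(w)^\sharp. \tag{2}
$$

*Proof.* Put $S=p\sigma(w)$ and $K=\kappa(w)$, and suppose $K\neq S$. Then $S<K$ by (R2). Write ${\downarrow}S$ for the set of special orbits $\le S$.

If no $S_i$ lies in ${\downarrow}S$, then this set contains no source. Lemma 6 then gives $K\le S$, a contradiction. So we may take $i$ maximal with $S_i\le S$. Put
$$
D={\downarrow}S\ \cup\ {\downarrow}T_1\cup\dots\cup{\downarrow}T_i .
$$
By the choice of $i$ and Lemma 5(2), $D$ meets no block of index greater than $i$. It contains all the other blocks. Hence Lemma 6 applies, and $K\in D$.

Since $K\not\le S$, we have $K\le T_j$ for some $j\le i$. Thus
$$
S_i\le S<K\le T_j .
$$
Lemma 5(2) forces $j=i$, so $S$ and $K$ lie in the same block. Moreover, $S$ is a source with target $T_i$, so $K\le T_i=\sigma(w)^\sharp$.

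If $K=S$, then (2) is immediate. ∎

*Proof of Theorem 2.* Put $K=\kappa(w)$, $Y=\sigma(w)$ and $X=\sigma(ww_0)$. By (2), $K\le Y^\sharp$. By (R2) and (R3), $p(X)\le d(K)$, and so $K\le d(X)$. The theorem therefore holds if $K=Y^\sharp$ or $K=d(X)$.

Suppose neither equality holds. From $p(Y)\le K<Y^\sharp$, we see that $K$ is a non-maximal element of the block of $Y^\sharp$. Thus $K$ is a source.

From $K\ne d(X)$, we get $\kappa(ww_0)=d(K)\ne p(X)$. Apply Proposition 7 to $ww_0$. It shows that $p(X)<d(K)$ and that both lie in one block.

By Lemma 5(3), the type is $E_8$ and
$$
K=A_3+A_2,\qquad d(K)=D_7(a_1),\qquad p(X)=E_8(b_6).
$$
Hence $Y^\sharp=A_4$ and $d(X)=D_4(a_1)+A_2$. In the closure diagram of $E_8$, these two orbits are incomparable, and the boundary of $A_4$ is $\overline{A_3+A_2}$. Therefore
$$
\overline{A_4}\cap\overline{D_4(a_1)+A_2}=\overline{A_3+A_2}=\overline K .
$$
So the formula holds in this case too. ∎

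## 5. Proof of Theorem 1

The Dynkin diagram of $\mathfrak m$ is a proper subdiagram of the extended diagram of $\mathfrak g^\vee$. Hence $\mathfrak m$ is admissible. Identify its Weyl group with $W_\lambda$, let $w_0$ be the longest element of $W_\lambda$, and write $\lambda=w\mu$ with $w=w_\lambda$.

We claim that, for $\alpha\in\Phi_\lambda^+$,
$$
\langle\lambda,\alpha^\vee\rangle>0\iff w^{-1}\alpha<0. \tag{3}
$$
We have $\langle\lambda,\alpha^\vee\rangle=\langle\mu,w^{-1}\alpha^\vee\rangle$. Since $\mu$ is antidominant, this number is $\le0$ when $w^{-1}\alpha>0$, and $\ge0$ when $w^{-1}\alpha<0$. If it were zero in the second case, then $s_\alpha w$ would be shorter than $w$ and would still send $\mu$ to $\lambda$. This contradicts minimality and proves (3).

By (3), $\mathfrak u_-=\mathfrak n\cap w\mathfrak n$ and $\mathfrak u_+=\mathfrak n\cap ww_0\mathfrak n$. Thus $Y=\sigma(w)$ and $X=\sigma(ww_0)$.

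(a) Put $Q=\kappa(ww_0)$, so that $d(Q)=\kappa(w)$. Theorem 2, applied to $ww_0$ and to $w$, gives
$$
\overline Q=\overline{X^\sharp}\cap\overline{d(Y)},\qquad
\overline{d(Q)}=\overline{Y^\sharp}\cap\overline{d(X)} .
$$
The special representation of the cell of $w$ is $E(d(Q))$, and $\mathbf a(w)=|\Phi_\lambda^+|-\frac12\dim d(Q)$. Both formulas now follow from (R1) and (1).

(b) If no factor of $p(X)$ is a source, then $X^\sharp=p(X)$. By (2), $Q=p(X)$, so $d(Q)=d(X)$. Now use (1). In types $G_2$ and $E_6$, the simple factors of $\mathfrak m$ have type $A_n,D_4,D_5,G_2$ or $E_6$, and these have no arrows.

(c) For integral $\lambda$, (R1) gives $\mathcal O_\lambda=\kappa(w)$, computed in $\mathfrak g$. Apply (3) and Theorem 2 to $\mathfrak g$ itself. ∎

## 6. Proof of Theorem 3

In the admissible types without arrows, Proposition 7 gives $N=0$.

Consider a two-element block $S<T$ with displaced representation $E$. Proposition 7 gives $\kappa^{-1}(S)\subseteq(p\sigma)^{-1}(S)$. By (R4), the difference has exactly $(\dim E)^2$ elements. This is the contribution of the block to $N$. Hence
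$$
N(F_4)=1^2+2^2=5,\qquad N(E_7)=84^2+15^2=7281 .
$$

In the three-element block of $E_8$, the same count shows:

- exactly $175^2$ elements have $p\sigma(w)=E_8(b_6)<\kappa(w)$;
- exactly $175^2+1050^2$ elements have $p\sigma(w)<\kappa(w)=E_8(a_6)$.

The block contributes the union of these two sets. Therefore $N(E_8)$ is at least
$$
972^2+168^2+700^2+840^2+175^2+1050^2+50^2=3{,}304{,}233,
$$
and exceeds this number by at most $175^2$.

It remains to show that $N>0$ in the other classical types. By (R4),
$$
\sum_{w}\big[a(p\sigma(w))-a(\kappa(w))\big]
=\sum_E(\dim E)^2\big[a(p(s(E)))-a(f(E))\big].
$$
Lusztig observed that the $a$-value of $E$ is at most that of $E(s(E))$ (see [So, §5]). By (R5), every term on the right is therefore nonnegative. The symbols of Section 3 give a positive term in each case:

| Type | $E$ | $p(s(E))$ | $f(E)$ |
|---|---|---|---|
| $B_n$, $n\ge3$ | $(\emptyset;(n))$ | $[2n-3,3,1]$ | $[2n-1,1,1]$ |
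| $C_n$, $n\ge4$ | $((n-2,2);\emptyset)$ | $[2n-4,2,2]$ | $[2n-4,4]$ |
| $D_n$, $n\ge6$ | $(\emptyset;(n-3,3))$ | $[2n-7,3,3,1]$ | $[2n-7,5,1,1]$ |

So the left side is positive, and $N>0$. ∎

## 7. Examples

We use Bourbaki's numbering.

**A singular nonintegral weight of $E_8$.** Take $\lambda=(1,1,1,1,1,1,\frac12,\frac52)$. In [BGWX, §7.5], this weight is treated by passing a word of length $42$ to PyCox.

Here $\mathfrak m$ has type $E_7+A_1$. The weight is positive on the $A_1$ factor and restricts to $2\omega_2-\omega_1$ on $E_7$. A positive root $\sum c_i\alpha_i$ of $E_7$ satisfies $2c_2\le c_1$ exactly when $c_2=0$. So $\mathfrak u_-$ is spanned by the positive root vectors of the Levi subalgebra $A_6$, and $Y=A_6\times0$.

This orbit is special, has dimension $114$, and is not a source. By (2), $d(Q)=Y$. Hence
$$
\operatorname{GKdim}L(\lambda)=120-64+57=113,\qquad Q=(A_2+3A_1)\times A_1 .
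$$
The Sommers dual is $\mathcal O_\lambda=D_7$, in agreement with [BGWX].

**Two weights of $E_8$ with the same $Y$.** Let $w_J$ be the longest element for $J=\{2,3,4,5\}$. Put $w=s_2s_3s_5w_Js_7$ and $\lambda=-w\rho$.

Then $Y$ is induced from the orbit $[3,2^2,1]\times0$ of the Levi subalgebra $D_4+A_1$. It has dimension $230$, so $Y=E_8(b_4)$. Also $X=A_2+A_1$. Thus $Y^\sharp=d(X)=E_8(a_4)$, and $\mathcal O_\lambda=E_8(a_4)$.

If instead $w$ is the longest element of a parabolic subgroup of type $A_2+2A_1$, then again $Y=E_8(b_4)$. Now $X=A_2+2A_1$, and $\mathcal O_\lambda=d(X)=E_8(b_4)$. So one generic orbit does not determine even the Gelfand–Kirillov dimension.
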